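\documentclass{amsart}
\usepackage{amssymb}
\newtheorem*{theorem*}{Main Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\ttt}{\otimes}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Tilt}{Tilt}
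\newcommand{\Homb}{\Hom^\bullet}

\begin{document}

\title{Higher root systems and equivariant sheaves on quantum flag varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\M$ be a module category over the fusion category of a simple Lie algebra $\g$ at level $k$. We construct a derived category of $\M$-equivariant sheaves on the flag variety of $\g$. We prove that it has a full exceptional collection, that it is fractionally Calabi--Yau, and that its Grothendieck group is Ocneanu's higher root lattice. For $\g=\fsl_{d+1}$, every such $\M$ gives a $d$-representation-finite algebra.
\end{abstract}
\maketitle

\section*{Introduction}

Let $\g$ be a simple Lie algebra with Weyl group $W$, and let $\C(\g,k)$ be its fusion category at level $k\ge1$. By a \emph{quantum subgroup} we mean any nonzero finite semisimple module category $\M$ over $\C(\g,k)$. For $\fsl_2$, the connected $\Z_2$-graded ones correspond to the ADE Dynkin diagrams (cf.\ \cite{KO}).

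Ocneanu \cite{Oc} attached to a quantum subgroup of any $\g$ a Euclidean lattice spanned by \emph{higher roots}. These are labelled by pairs $(\la,X)$, where $\la$ is a weight and $X$ is a simple object of $\M$. Their inner products are
\begin{equation}\label{e:ocneanu}
\bigl((\la,X),(\mu,Y)\bigr)=\sum_{w\in W}\varepsilon(w)\,N_{\mu-\la+w\rho-\rho}(X,Y).
\end{equation}
Here $N_\nu(X,Y)=\dim\Hom(X,V_\nu\ttt Y)$, extended to all weights $\nu$ by antisymmetry under the affine Weyl group. For $\fsl_2$ one gets the ADE root systems. An account of this combinatorial theory is given in \cite{Co}.

By Gabriel's theorem, an ordinary root lattice is the Grothendieck group of a triangulated category, with the roots coming from indecomposable objects and the Coxeter element from the Serre functor. Kirillov \cite{Ki} set out to find the category behind Ocneanu's construction. Two cases were known, both for $\fsl_2$:
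\begin{enumerate}
\item For a finite subgroup $\Gamma\subset\mathrm{SU}(2)$, the answer is the derived category of $\Gamma$-equivariant sheaves on $\mathbb P^1$ \cite{Ki}.
\item For a quantum subgroup of $\mathrm{SU}(2)$, Kirillov and Thind \cite{KT} built a dg algebra that replaces the structure sheaf of $\mathbb P^1$.
\end{enumerate}

In this paper we give the answer for all $\g$, $k$ and $\M$. Let $U$ be Lusztig's quantum group at the corresponding root of unity, and $B$ its Borel subalgebra. Our category is
$$
\T=D^b(\Rep B)\ttt_{D^b(\Rep U)}D^b(\M).
$$
It contains a ``free sheaf'' $X(\la)$ for every $X\in\M$ and every weight $\la$. Let $I$ be the set of simple objects of $\M$, let $N$ be the number of positive roots of $\g$, and put $n=k+h^\vee$.

\begin{theorem*}
For every quantum subgroup $\M$ the following hold.
\begin{enumerate}
\item $\T$ has a full exceptional collection of $|W||I|$ objects.
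\item $\Homb(X(\la),Y(\mu))$ is concentrated in at most one degree, and is given by a Borel--Weil--Bott rule for the affine Weyl group.
\item The Serre functor takes $X(\la)$ to $X(\la-2\rho)[N]$, and $\T$ is fractionally Calabi--Yau of dimension
$$N-\frac{h^\vee\dim\g}{3n}.$$
\item $K(\T)$ is Ocneanu's lattice. The map $E\mapsto[E]$ is a bijection from the objects $X(\la)[j]$ with $X\in I$, taken up to isomorphism and even shifts, to the set consisting of the higher roots and their negatives.
\item For $\g=\fsl_{d+1}$, the sheaves $X(j\omega_1)$ generate the derived category of a $d$-representation-finite algebra. Those with $X\in I$ and $0\le j<n$ are the summands of its $d$-cluster tilting module.
\end{enumerate}
\end{theorem*}

No classification of quantum subgroups is used. The construction also makes sense at $q=1$ and at generic $q$, where it always produces infinitely many free sheaves up to shift (Theorem~\ref{t:gabriel}). So quantum subgroups play the part of Dynkin quivers, and finite subgroups, whose form is semidefinite, the part of affine quivers. We also obtain the formula for the rank of the higher root lattice, which according to \cite{Co} was announced by Ocneanu and is checked there in examples for $\fsl_3$. We do not construct a higher analogue of the Lie algebra itself.

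Several ingredients have predecessors. For dominant weights, Theorem~\ref{t:bott} amounts to a known property of minimal tilting complexes \cite[\S2]{Gr}. Section~\ref{s:exc} adapts to quantum groups the method by which Samokhin and van der Kallen \cite{SK} built exceptional collections on ordinary flag varieties. The use of Steinberg's weights \cite{St} and of two dual families of $B$-modules is theirs; we include proofs, which need only Kempf vanishing and computations in rank one. For $\fsl_3$, part (5) is close to the results of Evans and Pugh on almost Calabi--Yau algebras \cite{EP}. For $\M=\C(\fsl_{d+1},k)$ it should be compared with the algebras of type $A$ in \cite{IO1}.

\section{Basic setup}

We work over $\CC$. Normalize the invariant form so that long roots have $(\al,\al)=2$, and let $m\in\{1,2,3\}$ be the ratio of the squared lengths of long and short roots. Let $\La\supset\La_r$ be the weight and root lattices. The form identifies the coweight and coroot lattices $\La^\vee\supset\La_r^\vee$ with sublattices of $\La$. For $\la\in\La$, let $\chi_\la\in\Z[\La]^W$ be given by Weyl's character formula.

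We consider two situations.
\begin{itemize}
\item \emph{Finite level}: $q=e^{\pi i/mn}$. The walls are the hyperplanes $(\la+\rho,\al)\in n\Z$. Put
$$\widehat W=W\ltimes n\La_r^\vee,\qquad a(\la)=\sum_{\al>0}\Bigl\lfloor\frac{(\la+\rho,\al)}{n}\Bigr\rfloor .$$
\item \emph{Infinite level}: $q=1$, or $q$ is not a root of unity. The walls are the hyperplanes $(\la+\rho,\al)=0$. Put $\widehat W=W$ and $a(\la)=-\#\{\al>0:(\la+\rho,\al)<0\}$.
\end{itemize}
The group $\widehat W$ acts by $w\cdot\la=w(\la+\rho)-\rho$. A weight is \emph{singular} if it lies on a wall. Let $\La_k$ be the set of weights in the open alcove containing $0$. At infinite level, these are all the dominant weights.

Let $U$ be the quantum group with divided powers at $q$, let $B$ be its negative Borel subalgebra, and let $U_i\supset B$ be the minimal parabolic subalgebras. All modules are finite-dimensional weight modules of type~1. Put
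$$\U=D^b(\Rep U),\qquad \B=D^b(\Rep B).$$
The square of the antipode is conjugation by a grouplike element. Hence $\Rep U$ and $\Rep B$ are pivotal, and we write $E^*$ for either dual. Restriction $\U\to\B$ is omitted from the notation. Let $\CC_\la$ be the one-dimensional $B$-module of weight $\la$. An object of $\B$ is \emph{built from} a list of weights if it is an iterated extension of shifts of the corresponding $\CC_\la$.

We use the following standard facts. See \cite{APW,RH,Wo} for induction, \cite{An} for linkage, and \cite{AP,Sa,Gr} for tilting modules.

\begin{theorem}\label{t:known}
\par\indent
\begin{enumerate}
\item Restriction has a right adjoint $H\colon\B\to\U$, the derived induction. It commutes with tensoring, on either side, by objects of $\U$. Likewise, the functor $D_i\colon\B\to\B$, derived induction to $U_i$ followed by restriction, commutes with tensoring by complexes of $U_i$-modules. We have $HD_i\simeq H$.
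\item If $(\la,\al_i^\vee)\ge0$, then $D_i\CC_\la$ is built from $\la,\la-\al_i,\dots,s_i\la$. Otherwise it is built from the weights of $\la+\Z\al_i$ lying strictly between $\la$ and $s_i\la$. In particular, it is zero if $(\la,\al_i^\vee)=-1$.
\item The class of $H\CC_\la$ in $K(\U)=\Z[\La]^W$ is $\chi_\la$. For dominant $\la$, $H\CC_\la$ is the dual Weyl module $\nabla(\la)$, and $\Homb_\U(\one,\nabla(\la))=\delta_{\la0}\CC$.
\item $\Homb_\B(\CC_\mu,\CC_\la)$ is $\CC$ if $\mu=\la$. For $\mu\ne\la$ it vanishes unless $\mu-\la$ is a sum of positive roots.
\item $\Rep U$ is a direct sum of subcategories indexed by the $\widehat W$-orbits of highest weights, and $H\CC_\la$ lies in the summand indexed by $\widehat W\cdot\la$.
\item Tilting modules form a monoidal subcategory $\Tilt$, and $K^b(\Tilt)\simeq\U$. The quotient $\C$ of $\Tilt$ by negligible morphisms is semisimple. Its simple objects are the images $V_\nu$ of the tilting modules $\nabla(\nu)$, $\nu\in\La_k$, and all other indecomposable tilting modules map to zero.
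\end{enumerate}
\end{theorem}

Thus $\C=\C(\g,k)$ at finite level, and $\C=\Rep U$ at infinite level. At finite level, $K(\C)\ttt\CC$ is the quotient of $\CC[\La]^W$ given by evaluation at the points
$$t_\kappa=\exp\bigl(2\pi i(\kappa+\rho)/n\bigr),\qquad \kappa\in\La_k,$$
and evaluation at $t_0$ is the Frobenius--Perron dimension \cite{BK}.

By (6), the quotient functor extends to an exact monoidal functor
$$\pi\colon\U\to D^b(\C).$$
Note also that the spaces $\Homb$ in $\U$, and hence in $\B$, have finite total dimension.

\section{Equivariant sheaves}

Fix a nonzero semisimple $\C$-module category $\M$ with a finite set $I$ of simple objects. Through $\pi$, the category $\U$ acts on $D^b(\M)$.

All triangulated categories are taken with their dg enhancements and are idempotent complete. Tensor products and module functors are understood in this setting, as in \cite[Chapter 1]{GR}. In particular, $\U$ and $D^b(\M)$ are the categories of perfect modules over $\Tilt$ and $\M$. So a $\U$-linear functor out of $D^b(\M)$ is the same thing as a $\Tilt$-linear functor out of $\M$.

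\begin{definition}
The derived category of $\M$-equivariant sheaves on the flag variety is $\T=\B\ttt_\U D^b(\M)$.
\end{definition}

As a thick subcategory, $\T$ is generated by the objects $E\boxtimes X$ with $E\in\B$, $X\in\M$. They satisfy
$$(E\ttt V)\boxtimes X\simeq E\boxtimes(\pi V\ttt X),\qquad V\in\U .$$
The category $\B$ acts on $\T$ on the left, and we write $(\la)$ for the action of $\CC_\la$. The \emph{free sheaves} are the objects $X(\la)=\CC_\la\boxtimes X$; they also generate $\T$. We put $p^*X=X(0)$.

For $E,E'\in\B$, let $h(E,E')=H(E^*\ttt E')\in\U$. Then
\begin{equation}\label{e:h}
\Homb_\B(E\ttt V,E'\ttt V')=\Homb_\U(V,h(E,E')\ttt V'),\qquad V,V'\in\U.
\end{equation}

\begin{lemma}\label{l:hom}
We have
$$\Homb_\T(E\boxtimes X,E'\boxtimes Y)=\Homb_\M\bigl(X,\pi h(E,E')\ttt Y\bigr).$$
In particular, $p^*\colon D^b(\M)\to\T$ is fully faithful.
\end{lemma}
\begin{proof}
Since $\U$ is rigid, restriction and $H$ are adjoint as functors of right $\U$-modules \cite[Chapter 1, \S9]{GR}. Tensoring this adjunction with $D^b(\M)$ shows that the right adjoint of $p^*$ takes $E\boxtimes Y$ to $\pi H(E)\ttt Y$. Now use that $E\boxtimes X=E\ttt p^*X$, and that $E\ttt-$ has right adjoint $E^*\ttt-$.
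\end{proof}

\begin{example}\label{x:classical}
Let $q=1$, and let $\M=\Rep\Gamma$ for a finite subgroup $\Gamma$ of the simply connected group $G$. Then $\B$ is the $G$-equivariant derived category of the flag variety, and $E\boxtimes X\mapsto E\ttt X$ is a functor from $\T$ to the $\Gamma$-equivariant one. It is fully faithful by Lemma~\ref{l:hom}. Its image contains all line bundles tensored with representations of $\Gamma$, so it is an equivalence. For $\fsl_2$, the even part of $\T$ is the category studied in \cite{Ki}.
\end{example}

\section{Cohomology of free sheaves}

At a root of unity the complexes $H\CC_\la$ are complicated. We show that they become very simple after applying $\pi$. Write $F=\pi H$.

\begin{lemma}\label{l:wall}
Let $\nu\in\La_k$, and let $\Phi$ be an exact functor from $\B$ to a triangulated category. Assume that
\begin{enumerate}
\item $\Phi(\CC_\la)=0$ for $\la\notin\widehat W\cdot\nu$;
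\item $\Phi(V\ttt\CC_\mu)=0$ for all $V\in\Rep U$ and all singular $\mu$.
\end{enumerate}
Then $\Phi(\CC_\la)\simeq\Phi(\CC_\nu)[a(\la)]$ for all $\la\in\widehat W\cdot\nu$.
\end{lemma}
\begin{proof}
Every codimension one face of an alcove contains a weight in its relative interior. It suffices to see this for the alcove of $0$. For the face $(\la+\rho,\al_i)=0$, take $-\omega_i$. For the affine face, take a dominant weight of level $k+1\ge2$. One exists because the fundamental weights include one of level $1$ or, for $E_8$, weights of levels $2$ and $3$.

Let $\la,\la'\in\widehat W\cdot\nu$ lie in adjacent alcoves, with $\la'-\la$ a positive multiple of a positive root. Then $a(\la')=a(\la)+1$. Choose a weight $\mu$ inside the common face. If a wall strictly separates a point of the orbit from $\mu$, then reflection in this wall moves the point closer to $\mu$. Hence the points of the orbit closest to $\mu$ are exactly $\la$ and $\la'$.

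Let $V$ be the dual Weyl module with extremal weight $\la-\mu$. The weights of $V\ttt\CC_\mu$ are at distance at most $|\la-\mu|$ from $\mu$. So the only ones in the orbit are $\la$ and $\la'$, and each has multiplicity one. Since $B$ lowers weights, $V\ttt\CC_\mu$ has a composition series in which $\CC_\la$ comes before $\CC_{\la'}$. Applying $\Phi$, we get a triangle
$$\Phi(\CC_\la)\to0\to\Phi(\CC_{\la'}).$$
Thus $\Phi(\CC_{\la'})\simeq\Phi(\CC_\la)[1]$. Any two alcoves are joined by a chain of adjacent ones, and $a(\nu)=0$.
\end{proof}

\begin{theorem}\label{t:bott}
If $\gamma$ is singular, then $F\CC_\gamma=0$. If $\gamma\in\widehat W\cdot\nu$ with $\nu\in\La_k$, then $F\CC_\gamma\simeq V_\nu[a(\gamma)]$. Accordingly,
$$
\Homb_\T\bigl(X(\la),Y(\la+\gamma)\bigr)=
\begin{cases}
0,&\gamma\text{ singular},\\
\Hom_\M(X,V_\nu\ttt Y)[a(\gamma)],&\gamma\in\widehat W\cdot\nu.
\end{cases}
$$
\end{theorem}
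\begin{proof}
By parts (5) and (6) of Theorem~\ref{t:known}, $V_\nu$ can occur in $F\CC_\gamma$ only if $\gamma\in\widehat W\cdot\nu$. For singular $\mu$ this gives $F\CC_\mu=0$, and so
$$F(V\ttt\CC_\mu)=\pi V\ttt F\CC_\mu=0.$$
Hence Lemma~\ref{l:wall} applies to $\Phi=\Homb(V_\nu,F(-))$. Finally, $F\CC_\nu=\pi\nabla(\nu)=V_\nu$.
\end{proof}

In particular, $X(\la)$ is exceptional for $X\in I$. The same lemma shows that the free sheaves themselves are periodic.

\begin{theorem}\label{t:period}
Assume that the level is finite. For every $\beta\in\La^\vee$ there is an invertible object $J_\beta\in\C$, equal to $\one$ if $\beta\in\La^\vee_r$, such that
$$X(\la+n\beta)\simeq(J_\beta\ttt X)(\la)\,[2(\rho,\beta)].$$
\end{theorem}
\begin{proof}
Translation by $n\beta$ preserves the set of walls, permutes the $\widehat W$-orbits, and adds $2(\rho,\beta)$ to the function $a$. So $F\CC_{n\beta}=J_\beta[2(\rho,\beta)]$ for a simple object $J_\beta$, which is $\one$ if $\beta\in\La_r^\vee$.

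Since $w\beta-\beta\in\La_r^\vee$ for $w\in W$, Weyl's formula gives
$$\chi_{\la+n\beta}(t_\kappa)=e^{2\pi i(\beta,\kappa+\rho)}\chi_\la(t_\kappa).$$
Hence $\chi_{\la+n\beta}=\chi_\la\chi_{n\beta}$ in $K(\C)$. It follows that $J_{\beta+\beta'}\simeq J_\beta\ttt J_{\beta'}$, and that $V_\nu\ttt J_\beta\simeq V_{\nu'}$, where $\nu'\in\La_k$ is in the orbit of $\nu+n\beta$. We may therefore assume that $\beta$ is dominant and $\la=0$.

Let $K$ be the kernel of the canonical surjection $\nabla(n\beta)\to\CC_{n\beta}$, so that $HK=0$. We claim that $F(E\ttt K)=0$ for all $E\in\B$. Fix $\nu\in\La_k$ and put
$$\Phi(E)=\Homb(V_{\nu'},F(E\ttt K)).$$
Theorem~\ref{t:bott} and the triangle
$$F(E\ttt K)\to FE\ttt J_\beta[2(\rho,\beta)]\to F(E\ttt\CC_{n\beta})$$
show that $\Phi$ satisfies both assumptions of Lemma~\ref{l:wall}.

Every weight $\eta\ne\nu$ of $\nabla(\nu)$ has $|\eta+\rho|<|\nu+\rho|$, whereas $\nu+\rho$ has minimal length in its $\widehat W$-orbit. So $\Phi(\CC_\nu)=\Phi(\nabla(\nu))$. This is zero, because $F(\nabla(\nu)\ttt K)=V_\nu\ttt FK=0$. By Lemma~\ref{l:wall}, $\Phi=0$. As $\nu'$ runs over all of $\La_k$, the claim follows.

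By the claim and Lemma~\ref{l:hom}, $K\boxtimes X=0$. Therefore
$$X(n\beta)\simeq\nabla(n\beta)\boxtimes X\simeq p^*(J_\beta\ttt X)[2(\rho,\beta)].\qedhere$$
\end{proof}

\section{An exceptional collection}\label{s:exc}

In this section we follow the strategy of \cite{SK}. We use the standard fact \cite{Bo} that, given a full exceptional collection $(E_j)$ and an index $i$, there is a unique object $E$ with $\Homb(E_j,E)=\delta_{ij}\CC$ for all $j$, and a unique object $E'$ with $\Homb(E',E_j)=\delta_{ij}\CC$ for all $j$.

By Theorem~\ref{t:known}(4), the objects $\CC_\nu$ with $|\nu|\le|\mu|$ form an exceptional collection when suitably ordered. Let $P_\mu$ be the object of the subcategory generated by them for which
\begin{equation}\label{e:P}
\Homb(\CC_\nu,P_\mu)=\delta_{\nu\mu}\CC\qquad\text{whenever }|\nu|\le|\mu|.
\end{equation}
Let $s_i*\mu$ be the element $\nu$ of $\{\mu,s_i\mu\}$ with $(\nu,\al_i)\le0$.

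\begin{lemma}\label{l:P}
We have $P_\la=\CC_\la$ for dominant $\la$, and $D_iP_\mu\simeq P_{s_i*\mu}$ for all $\mu$.
\end{lemma}
\begin{proof}
Adding a nonzero sum of positive roots to a dominant weight increases its length. This proves the first statement.

The functor $D_i$ has the left adjoint $D_i'E=(D_iE^*)^*$. By Theorem~\ref{t:known}(2), $D_i'\CC_\nu$ is built from weights shorter than $\nu$ together with, when $(\nu,\al_i)\le0$, one copy of each element of $\{\nu,s_i\nu\}$. In the latter case it is a module. So for $|\nu|\le|\mu|$ the space
$$\Homb(\CC_\nu,D_iP_\mu)=\Homb(D_i'\CC_\nu,P_\mu)$$
is $\CC$ if $\nu=s_i*\mu$, and zero otherwise. Since $D_i$ does not increase the lengths of weights, the second statement follows.
\end{proof}

For $x\in W$, let $D_x$ be the composition of the $D_i$ along a fixed reduced word for $x$. For dominant $\la$ and $z\in W$, the lemma gives
\begin{equation}\label{e:demazure}
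D_xP_{z\la}\simeq P_{(x*z)\la},
\end{equation}
where $x*z$ is the Demazure product. Recall that $x*z\ge x$ in the Bruhat order.

Write $\mu=z\la$ with $\la$ dominant and $z$ as short as possible, and put $\ell(\mu)=\ell(z)$. Then $P_\mu=D_z\CC_\la$. By Theorem~\ref{t:known}(2), this has the following consequence.

\smallskip
\noindent$(*)$\quad $P_\mu$ is built from weights in the convex hull of $W\la$. The weight $\mu$ occurs once, and any other vertex that occurs is of the form $z'\la$ with $z'<z$.
\smallskip

Choose a total order $\lhd$ on $\La$ refining the lexicographic order on the pairs $(|\mu|,\ell(\mu))$. Its initial segments are finite. By $(*)$ and \eqref{e:P}, the $P_\mu$ form an exceptional collection in this order, and each of its initial segments generates the same subcategory as the corresponding $\CC_\mu$. Mutating $P_\mu$ through its predecessors, we get a morphism $Q_\mu\to P_\mu$ whose cone is built from weights $\lhd\,\mu$, and such that
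\begin{equation}\label{e:Q}
\Homb(Q_\mu,P_\nu)=\delta_{\mu\nu}\CC\qquad\text{for all }\nu .
\end{equation}
Property \eqref{e:Q} characterizes $Q_\mu$.

For $x\in W$, put
$$R(x)=\{i: xs_i<x\},\qquad \theta_x=\sum_{i\notin R(x)}\omega_i,\qquad e_x=x\theta_x .$$
The stabilizer of $\theta_x$ is the parabolic subgroup $W_{R(x)}$, and $x$ is the largest element of $xW_{R(x)}$. In particular, the $e_x$ are distinct. We abbreviate $P^x=P_{e_x}$ and $Q^x=Q_{e_x}$, so that $P^x=D_x\CC_{\theta_x}$.

\begin{lemma}\label{l:pairing}
We have $h(Q^y,P^x)=0$ unless $x\le y$, and $h(Q^x,P^x)\simeq\one$.
\end{lemma}
\begin{proof}
Put $\theta=\theta_x$. For $V\in\U$ we have $P^x\ttt V=D_x(\CC_\theta\ttt V)$. By \eqref{e:h} and Yoneda's lemma, $h(Q^y,P^x)$ is determined by the functor
$$V\mapsto\Homb\bigl(Q^y,D_x(\CC_\theta\ttt V)\bigr).$$

By \eqref{e:demazure} and \eqref{e:Q}, the space $\Homb(Q^y,D_xP_{z\la})$ is nonzero only if $\la=\theta_y$ and $x*z\in yW_{R(y)}$. In that case $x\le x*z\le y$. The $P_\nu$ generate $\B$, so the first statement follows.

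Now let $y=x$. The condition becomes $x*z=x$, that is, $z\in W_{R(x)}$. So
$$\Homb(Q^x,D_xP_\nu)=\delta_{\theta\nu}\CC,$$
and the left adjoint of $D_x$ takes $Q^x$ to $Q_\theta$.

We claim that $Q_\theta\simeq\CC_\theta$. Indeed, $D_i'\CC_\theta$ is $\CC_\theta$ for $i\in R(x)$ and zero for the other $i$. So for dominant $\la$, the space $\Homb(\CC_\theta,D_z\CC_\la)$ vanishes unless $z\in W_{R(x)}$, and then it equals $\Homb(\one,H\CC_{\la-\theta})$. Either $\la-\theta$ is dominant, or $(\la-\theta,\al_i^\vee)=-1$ for some $i$. In both cases Theorem~\ref{t:known} shows that this space is $\delta_{\la\theta}\CC$. Thus $\CC_\theta$ satisfies \eqref{e:Q}.

It follows that, naturally in $V$,
$$\Homb(Q^x,P^x\ttt V)=\Homb(\CC_\theta,\CC_\theta\ttt V)=\Homb_\U(\one,V).\qedhere$$
\end{proof}

For a set $\Sigma$ of objects of $\B$, let $\langle\Sigma\rangle$ be the triangulated subcategory generated by all $E\ttt V$ with $E\in\Sigma$ and $V\in\U$.

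\begin{lemma}\label{l:generate}
If $\mu$ is not one of the $e_x$, then $\CC_\mu\in\langle\CC_\nu:\nu\lhd\mu\rangle$. Consequently, $\B=\langle P^x:x\in W\rangle$.
\end{lemma}
\begin{proof}
Let $x$ be the longest element such that $x^{-1}\mu$ is dominant. Then $\mu=x(\theta_x+\eta)$ with $\eta$ dominant and nonzero. In particular $e_x\lhd\mu$.

The object $P^x\ttt\nabla(\eta)$ is built from weights in the Minkowski sum of the convex hulls of $W\theta_x$ and $W\eta$, which is the convex hull of $W(\theta_x+\eta)$. The weights that are not vertices are shorter than $\mu$. A vertex $z(\theta_x+\eta)$ has the unique decomposition $z\theta_x+z\eta$. So $\mu$ occurs exactly once. By $(*)$, and since $x$ is largest in $xW_{R(x)}$, any other vertex that occurs has $z<x$, and therefore precedes $\mu$.

This proves the first statement. The second follows by induction along $\lhd$.
\end{proof}

Let $\preceq$ be a total order on $W$ refining the Bruhat order.

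\begin{theorem}\label{t:exc}
There are objects $E_x\in\B$, $x\in W$, such that
$$\B=\langle E_x:x\in W\rangle,\qquad h(E_x,E_x)\simeq\one,\qquad h(E_y,E_x)=0\ \text{ for }y\prec x .$$
The objects $E_x\boxtimes X$, with $x\in W$ and $X\in I$, form a full exceptional collection in $\T$.
\end{theorem}
\begin{proof}
We construct the $E_x$ by induction on $e_x$ with respect to $\lhd$, so that
\begin{gather}
E_x\in\langle Q^y:y\preceq x\rangle\cap\langle P^y:y\succeq x\rangle,\label{e:both}\\
\langle E_y:e_y\unlhd e_x\rangle=\langle\CC_\nu:\nu\unlhd e_x\rangle.\label{e:span}
\end{gather}
By Lemma~\ref{l:pairing}, property \eqref{e:both} implies that $h(E_y,E_z)=0$ for $y\prec z$.

Let $Z$ be the cone of $Q^x\to P^x$. By induction and Lemma~\ref{l:generate},
$$Z\in\langle\CC_\nu:\nu\lhd e_x\rangle=\langle E_y:e_y\lhd e_x\rangle .$$
Divide these $E_y$ into those with $y\prec x$ and those with $y\succ x$. Let $\mathcal A^-$ and $\mathcal A^+$ be the two resulting subcategories $\langle\,\cdot\,\rangle$. Since $\Homb(\mathcal A^-,\mathcal A^+)=0$, there is a triangle $Z^-\to Z\to Z^+$ with $Z^\pm\in\mathcal A^\pm$.

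Define $E_x$ as the fiber of the composition $P^x\to Z\to Z^+$. By the octahedral axiom there are triangles
$$E_x\to P^x\to Z^+,\qquad Q^x\to E_x\to Z^- .$$
They give \eqref{e:both} and \eqref{e:span}. Moreover, $h(E_x,Z^+)=0$ and $h(Z^-,P^x)=0$ by Lemma~\ref{l:pairing}. Hence
$$h(E_x,E_x)\simeq h(E_x,P^x)\simeq h(Q^x,P^x)\simeq\one .$$
The $E_x$ generate $\B$ by Lemma~\ref{l:generate}. The statement about $\T$ now follows from Lemma~\ref{l:hom}.
\end{proof}

\section{The Serre functor}

By Theorem~\ref{t:exc}, the category $\T$ is smooth and proper, so it has a Serre functor $S$.

\begin{theorem}\label{t:serre}
We have $S(X(\la))\simeq X(\la-2\rho)[N]$.
\end{theorem}
\begin{proof}
The Serre functor commutes with autoequivalences, so we may take $\la=0$ and $X\in I$. Put $Z=X(-2\rho)[N]$.

We have $-2\rho=w_0\cdot0$ and $a(-2\rho)=-N$. So Theorem~\ref{t:bott} gives $\Homb(p^*Y,Z)=\delta_{XY}\CC$ for $Y\in I$. By Serre duality there is a morphism $f\colon Z\to Sp^*X$ whose composition with a nonzero map $p^*X\to Z$ is nonzero. Thus $f$ induces an isomorphism on $\Homb(p^*Y,-)$ for every $Y$.

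By Lemma~\ref{l:generate}, the objects $(\CC_{-\rho}\ttt P^x)\boxtimes Y$ generate $\T$. For $x=1$ they are the objects $p^*Y$, because $P^1=\CC_\rho$. For $x\ne1$, the object $P^x=D_x\CC_{\theta_x}$ is restricted from some $U_i$. Since $D_i\CC_{-\rho}=0$, we get
$$h(\one,\CC_{-\rho}\ttt P^x)=0,\qquad h(\CC_{-\rho}\ttt P^x,\CC_{-2\rho})=H\bigl((P^x)^*\ttt\CC_{-\rho}\bigr)=0 .$$
So for $x\ne1$ these generators have no morphisms, in any degree, to $Sp^*X$ or to $Z$. Therefore $f$ is an isomorphism.
\end{proof}

As in \cite{Ki}, we call $S[-N]$ the \emph{Coxeter functor}. Recall that $\T$ is \emph{fractionally Calabi--Yau of dimension} $c/b$ if there is an isomorphism of functors $S^b\simeq[c]$ with $b>0$.

\begin{theorem}\label{t:gabriel}
The following conditions are equivalent:
\begin{enumerate}
\item the level is finite, so that $\M$ is a quantum subgroup;
\item there are finitely many sheaves $X(\la)$, $X\in I$, up to isomorphism and shift;
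\item $\T$ is fractionally Calabi--Yau.
\end{enumerate}
In this case the Calabi--Yau dimension is $N-h^\vee\dim\g/3n$.
\end{theorem}
\begin{proof}
Assume (1). Then (2) follows from Theorem~\ref{t:period}. To prove (3), put
$$c=mnN-4m(\rho,\rho),\qquad \Psi=S^{mn}[-c].$$
Since $2m\rho\in\La_r^\vee$, Theorems~\ref{t:period} and~\ref{t:serre} give $\Psi(p^*X)\simeq p^*X$ for all $X\in\M$. We show that $\Psi$ has finite order as a functor.

For $E\in\B$ and $Z,Z'\in\T$ there are canonical isomorphisms
\begin{multline*}
\Homb(Z',S(E\ttt Z))=\Homb(E\ttt Z,Z')^*=\Homb(Z,E^*\ttt Z')^*\\
=\Homb(E^*\ttt Z',SZ)=\Homb(Z',E^{**}\ttt SZ).
\end{multline*}
They make $S$ a $\B$-module functor twisted by the double dual. As $\Rep B$ is pivotal, $S$ and $\Psi$ are $\B$-linear.

The functor $p^*$ is $\U$-linear and fully faithful. So $\Psi p^*\simeq p^*\psi$ as $\U$-linear functors, where $\psi$ is a $\U$-linear autoequivalence of $D^b(\M)$ preserving $\M$. Such a $\psi$ is determined by its restriction to $\M$, which is $\Tilt$-linear and hence $\C$-linear.

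The $\C$-linear endofunctors of $\M$ form a multi-fusion category \cite{ENO}, which has finitely many invertible objects. Hence $\psi^r\simeq\mathrm{id}$ as a $\U$-linear functor, for some $r>0$. By the definition of $\T$, a $\B$-linear functor out of $\T$ is determined by its $\U$-linear restriction along $p^*$. Thus $\Psi^r\simeq\mathrm{id}$. The dimension is $c/mn$, and $(\rho,\rho)=h^\vee\dim\g/12$.

Now let the level be infinite. By Theorems~\ref{t:bott} and~\ref{t:serre}, each of (2) and (3) would imply that the matrices of $V_{2j\rho}\ttt-$ on $K(\M)$ are bounded as $j\to\infty$. But $V_{2j\rho}\ttt V_{2j\rho}$ contains $V_{4i\rho}$ for $0\le i\le j$, and each of these acts by a nonzero matrix with nonnegative integer entries. So the matrices are unbounded.
\end{proof}

\begin{remark}
This dimension is one third of the central charge of the Kazama--Suzuki model \cite{KS} attached to the full flag variety at level $k$. For $\fsl_2$ it is the familiar $1-2/n$.
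\end{remark}

\section{Higher roots and the Grothendieck group}

Let $\langle\,,\rangle$ be the Euler form on $K(\T)$. Define
\begin{equation}\label{e:form}
(u,v)=\sum_{w\in W}\varepsilon(w)\,\langle u,v(w\rho-\rho)\rangle .
\end{equation}
For $\fsl_2$ this is the symmetrized Euler form, by Theorem~\ref{t:serre}. Put
$$\Delta=\{\pm[X(\la)]: X\in I,\ \la\in\La\}\subset K(\T).$$

The ring $\Z[\La]^W$ acts on $K(\M)\ttt\CC$ by commuting normal operators, for the Hermitian product in which $I$ is orthonormal. This gives an orthogonal decomposition into eigenspaces $K_t$, indexed by points $t$ of the maximal torus modulo $W$. At finite level these points are among the $t_\kappa$. The corresponding $\kappa$, counted with multiplicity $\dim K_{t_\kappa}$, are the \emph{exponents} of $\M$.

\begin{theorem}\label{t:roots}
\par\indent
\begin{enumerate}
\item The map $e^\la\ttt[X]\mapsto[X(\la)]$ is an isomorphism
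$$\Z[\La]\ttt_{\Z[\La]^W}K(\M)\simeq K(\T).$$
This group is free of rank $|W||I|$.
\item At finite level, the form \eqref{e:form} is symmetric and positive definite, and on the classes $[X(\la)]$ it is given by \eqref{e:ocneanu}. Thus $K(\T)$ is Ocneanu's lattice, and $\Delta$ consists of the higher roots and their negatives. They have norm $|W|$.
\item At finite level, each element of $\Delta$ is the class of an object $X(\la)[j]$, $X\in I$, which is unique up to isomorphism and even shift. Moreover,
$$|\Delta|=2\,|I|\,|\La/n\La^\vee|.$$
\item At finite level, the Coxeter functor permutes $\Delta$. Its eigenvalues are
$$\exp\bigl(-4\pi i(w\rho,\kappa+\rho)/n\bigr),$$
where $w\in W$ and $\kappa$ runs over the exponents of $\M$.
\end{enumerate}
\end{theorem}
\begin{proof}
(1) We have $K(\B)=\Z[\La]$ and $K(\U)=\Z[\La]^W$, so the map is well defined. By Theorem~\ref{t:exc}, the elements $[E_x]\ttt[X]$ span the source and are sent to a basis of the target.

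(2) Formula \eqref{e:ocneanu} follows from Theorem~\ref{t:bott}, since $(-1)^{a(\gamma)}$ is the sign of the element of $\widehat W$ taking $\nu$ to $\gamma$. By Weyl's formula,
$$\sum_w\varepsilon(w)\chi_{\gamma+w\rho-\rho}=\sum_we^{w\gamma}.$$
So the Hermitian extension of our form is
\begin{equation}\label{e:trace}
(f\ttt u,\,g\ttt v)=\sum_t\sum_{w\in W}\overline{f(wt)}\,g(wt)\,\langle u_t,v_t\rangle,
\end{equation}
where $f,g\in\CC[\La]$, and $u_t,v_t$ are the components of $u,v$ in $K_t$. This is the pullback of a positive definite form under the surjective evaluation map
$$K(\T)\ttt\CC\to\bigoplus_t\CC^{Wt}\ttt K_t .$$
Each orbit $Wt_\kappa$ has $|W|$ points. By (1), the evaluation map is therefore bijective. Taking $f=g=e^\la$ and $u=v=[X]$ gives the norm $|W|$.

(3) Let $d_X>0$ be the Frobenius--Perron dimensions of the objects $X\in I$. By (1), for each $w\in W$ there is a linear functional
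$$[X(\la)]\mapsto d_X\,e^{2\pi i(\la,w\rho)/n}.$$
Suppose that $[X(\la)]=\pm[Y(\mu)]$. Comparing $w=1$ with $w=s_i$ gives $(\la-\mu,\al_i)\in n\Z$ for all $i$, that is, $\la-\mu\in n\La^\vee$. By Theorem~\ref{t:period}, $Y(\mu)$ is then a shift of $Y'(\la)$ for some $Y'\in I$. Pairing with $[X(\la)]$ under the Euler form shows that $Y'=X$.

This proves uniqueness. It also shows that $\Delta/\pm1$ is indexed by $I$ times a set of representatives of $\La/n\La^\vee$.

(4) By Theorem~\ref{t:serre}, the Coxeter functor acts by multiplication by $e^{-2\rho}$. The evaluation map diagonalizes this operator.
\end{proof}

Part (1) says that the relations
$$[(V\ttt X)(\la)]=\sum_\eta\dim V^\eta\,[X(\la+\eta)],$$
where $V$ is a tilting module with weight spaces $V^\eta$, generate all relations among the classes of free sheaves. They are Ocneanu's harmonicity conditions. For $\fsl_2$ they reduce to the Auslander--Reiten relations of \cite{Ki}.

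Ocneanu works with \emph{graded} module categories: $\M=\bigoplus\M_c$, where $c\in\La/\La_r$ and $V_\nu\ttt\M_c\subset\M_{c+\nu}$. In that case Theorem~\ref{t:bott} shows that $\T$ is a direct sum of categories $\T_b$. Here $\T_b$ is generated by the $X(\la)$ with $X\in\M_c$ and $\la+c=b$. The twists $(\la)$ permute these summands transitively, which gives the following.

\begin{corollary}\label{c:graded}
For a graded quantum subgroup, the lattice $K(\T_0)$ has rank $|W||I|/|\La/\La_r|$ and contains $2|I||\La/n\La^\vee|/|\La/\La_r|$ elements of $\Delta$.
\end{corollary}

\begin{remark}
Formula \eqref{e:trace} also holds in Example~\ref{x:classical}. There the form is positive semidefinite, and its radical has rank $\sum_g(|W|-|Wt_g|)$. The sum is over the conjugacy classes of $\Gamma$, and $t_g$ is a point of the torus conjugate to $g$. For $\fsl_2$ only $g=\pm1$ contribute, and the radical comes from the imaginary roots.
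\end{remark}

\section{Projective space and representation-finite algebras}

In this section $\g=\fsl_{d+1}$ and the level is finite, so $n=k+d+1$. Write $\omega=\omega_1$ and $X(j)=X(j\omega)$. Let $\T'\subset\T$ be the triangulated subcategory generated by the $X(j)$. It is the analogue of the equivariant derived category of $\mathbb P^d$.

A finite-dimensional algebra $A$ is \emph{$d$-representation-finite} if it has global dimension at most $d$ and has a $d$-cluster tilting module. For $d=1$ these are the hereditary algebras of finite type. We use the following criterion \cite[Theorem 3.1 and its proof]{IO2}. Let $A$ have global dimension at most $d$, let $S'$ be the Serre functor of $D^b(A)$, and let $\mathcal N$ be the additive closure of the objects $(S'[-d])^iA$, $i\in\Z$. If $S'A\in\mathcal N$, then $A$ is $d$-representation-finite. Its $d$-cluster tilting module is then the sum of those indecomposable objects of $\mathcal N$ which are modules.

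\begin{theorem}\label{t:rf}
Let $E=\bigoplus_{X\in I}\bigoplus_{j=0}^dX(j)$ and $A=\End E$. Then $\T'\simeq D^b(A)$, and $A$ is $d$-representation-finite. The indecomposable summands of its $d$-cluster tilting module are the $n|I|$ objects $X(j)$ with $X\in I$ and $0\le j<n$.
\end{theorem}
\begin{proof}
By Theorem~\ref{t:bott},
\begin{equation}\label{e:Pd}
\Homb(X(i),Y(i+j))=
\begin{cases}
\Hom(X,V_{j\omega}\ttt Y),&0\le j\le k,\\
0,&-d\le j<0\ \text{ or }\ k<j<n,\\
\Hom(X,Y)[-d],&j=-d-1.
\end{cases}
\end{equation}
By Theorem~\ref{t:period},
\begin{equation}\label{e:Pper}
X(j+n)\simeq(J_\omega\ttt X)(j)[d].
\end{equation}

Let $L^\bullet$ be the quantum exterior algebra of the dual of the vector representation. Its lowest weight generator spans a $B$-submodule $\CC_{-\omega}$. In the monomial basis one sees that multiplication by this generator gives an exact sequence of $B$-modules
$$0\to\CC_0\to\CC_\omega\ttt L^1\to\dots\to\CC_{d\omega}\ttt L^d\to\CC_{(d+1)\omega}\to0 .$$
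In $\T$ it becomes a complex with zero totalization,
$$X(j)\to(\pi L^1\ttt X)(j+1)\to\dots\to(\pi L^d\ttt X)(j+d)\to X(j+d+1).$$
This is the higher form of the Auslander--Reiten sequence. It shows that $\T'$ is generated by the $X(j)$ with $j$ in any interval of $d+1$ consecutive integers.

By \eqref{e:Pd}, each such interval gives a strong exceptional collection, in which distinct objects with the same $j$ are orthogonal. So $E$ is a tilting object of $\T'$. The collection has $d+1$ layers, so $A$ has global dimension at most $d$.

Now use the interval $[j+1,j+d+1]$. By \eqref{e:Pd}, both $S'(X(j+d+1))$ and $X(j)[d]$ are dual to the member $X(j+d+1)$ of this collection. Hence they are isomorphic. It follows that $\mathcal N$ is the additive closure of all the $X(j)$. By \eqref{e:Pper}, $S'E\in\mathcal N$, so the criterion applies.

By \eqref{e:Pd}, $X(j)$ is a module for $0\le j<n$. By \eqref{e:Pper}, every other $X(j)$ is a nontrivial shift of one of these. They are pairwise nonisomorphic by the proof of Theorem~\ref{t:roots}(3).
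\end{proof}

\section{Examples}

\begin{example}
Let $\g=\fsl_2$, and let $\M$ be graded, with graph $Q$. Then $\T'=\T$, and $A$ is the product of the path algebras of the two bipartite orientations of $Q$. By Theorem~\ref{t:rf}, $Q$ is a union of Dynkin diagrams, $\T_0$ is the derived category of the corresponding quiver, and every indecomposable object is a free sheaf. This recovers the description in \cite{KT}. Corollary~\ref{c:graded} becomes the formula $n|I|$ for the number of roots.
\end{example}

\begin{example}
Let $\g=\fsl_3$, and let $\M$ be graded. Then $\T_0$ has an exceptional collection of length $2|I|$, it has $\frac23|I|n^2$ roots, and its Calabi--Yau dimension is $3-8/n$. The first two numbers agree with \cite{Co}. For the exceptional quantum subgroup at level $21$ we have $|I|=n=24$. This gives a lattice of rank $48$ with $9216$ roots, and dimension $8/3$. The algebra $A$ is a product of three $2$-representation-finite algebras, each with $24$ simple modules.
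\end{example}

\begin{example}
Let $\g=G_2$, $k=1$ and $\M=\C$. Then $|I|=2$, $n=5$ and $[\La:\La^\vee]=3$. The category $\T$ has a full exceptional collection of $24$ objects and Calabi--Yau dimension $34/15$. The set $\Delta$ consists of $300$ vectors of norm $12$.
\end{example}

\end{document}
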